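\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\tf}{\mathtt{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Fav}{\mathfrak{F}}
\newcommand{\pin}{\mathrm{pin}}
\newcommand{\pur}{\mathrm{pur}}

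\title[Short proofs for the infinite disorder regime]{Pinning model in random correlated environment: short proofs for the \textsl{infinite disorder} regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the pinning model in a stationary ergodic $\{-1,1\}$-valued environment with non-increasing correlations. Berger proved that $h_c(\gb)=-\gb$ exactly when long attractive stretches have subexponential probability, and that the transition is then smoother than the homogeneous one. We give short proofs of both theorems, for every loop exponent $\ga>0$. The method is to bound the logarithm of the partition function, from below and from above, by counting the occurrences of a local pattern in the environment. Averaging such a count requires only stationarity. This removes the analysis of return times from the first theorem and the coarse-graining from the second. The lower bound also shows that the assumption on correlations cannot be dropped, which disproves a conjecture of Berger.
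\\[4pt]
2020 \textit{Mathematics Subject Classification: 82D60, 60K37, 60K05.}
\\
Keywords: \textit{Polymer pinning, Correlated disorder, Rare stretches, Infinite disorder.}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivations}

Disorder is called \textsl{relevant} when it changes the critical behavior of a system. The criteria of Harris \cite{Harris} and of Weinrib and Halperin \cite{WH} predict relevance from the homogeneous critical exponent and the two-point correlations of the disorder. They do not account for rare favorable regions, which can govern the transition if they are frequent enough \cite{Vojta}.

Berger \cite{B14} identified such an \textsl{infinite disorder} regime for the pinning of a polymer on a defect line. Our purpose is to derive his two main theorems directly from the definition of the model and the classical solution of its homogeneous version.

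\subsection{Definition of the pinning model}

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be an integer-valued renewal process with law $\bP$. Write $\gd_n:=\ind_{\{n\in\tau\}}$, $\K(n):=\bP(\tau_1=n)$ and $\bar\K(n):=\bP(\tau_1>n)$. The following assumption is in force throughout.

\begin{hyp}
One has $\sum_{n\geq1}\K(n)=1$, and $\K(n)\sim c_{\K}n^{-(1+\ga)}$ as $n\to\infty$, with $\ga,c_{\K}>0$.
\end{hyp}

We can therefore fix positive constants $\kappa$, $C_{\K}$ and an integer $n_0\geq1$ such that
\begin{equation}\label{eq:K}
\K(n)\geq\kappa\,n^{-(1+\ga)}\quad\text{and}\quad\bar\K(n)\leq C_{\K}\,n^{-\ga}\qquad\text{for all }n\geq n_0.
\end{equation}

\subsubsection{The disordered model}

The environment $\go=(\go_i)_{i\geq1}$ is a stationary ergodic $\{-1,1\}$-valued sequence with law $\bbP$, such that $0<\bbP(\go_1=1)<1$. A site $i$ is \emph{attractive} if $\go_i=1$, and \emph{repulsive} otherwise. For $\gb\geq0$ and $h\in\bbR$, the free and pinned partition functions are
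\[
Z_{N,h}^{\go,\gb}:=\bE\Big[e^{\sum_{i=1}^N(h+\gb\go_i)\gd_i}\Big],
\qquad
Z_{N,h}^{\go,\gb,\pin}:=\bE\Big[e^{\sum_{i=1}^N(h+\gb\go_i)\gd_i}\,\gd_N\Big].
\]
The quenched free energy
\begin{equation}\label{eq:F}
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\bbE\log Z_{N,h}^{\go,\gb}
\end{equation}
exists, is non-negative, and is non-decreasing in $h$ \cite[Ch.~4]{GBbook}. The critical point is $h_c(\gb):=\inf\{h:\tf(\gb,h)>0\}$. Since $Z_{N,-\gb}^{\go,\gb}\leq1$, one always has $h_c(\gb)\geq-\gb$.

\subsubsection{Reminder on the homogeneous model}

For $\gb=0$ and $h=u$, we write $Z_{n,u}^{\pur,\pin}$ for the pinned partition function and $\tf(u)$ for the free energy.

\begin{proposition}[\cite{Fisher}, {\cite[Ch.~1 and Thm.~2.1]{GBbook}}]\label{prop:hom}
For every $u>0$,
\begin{equation}\label{eq:hom}
\lim_{n\to\infty}\frac1n\log Z_{n,u}^{\pur,\pin}=\tf(u)>0
\qquad\text{and}\qquad
\sum_{m\geq1}\K(m)e^{-m\tf(u)}=e^{-u}.
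\end{equation}
The function $\tf(\cdot)$ is regularly varying at $0^+$ with index $\max(1,1/\ga)$. In particular, for each fixed $C>0$, one has $\tf(Cu)=O(\tf(u))$ as $u\searrow0$.
\end{proposition}

No other result on pinning models is used in our proofs.

\subsection{Review of the known results}

\subsubsection{IID environment}

Here the Harris criterion is a theorem: under standard assumptions, weak disorder is irrelevant for $\ga<1/2$ and relevant for $\ga>1/2$. See \cite{SFLN} for an account. In particular, Giacomin and Toninelli \cite{GT} showed that the disordered transition is at least of second order.

\subsubsection{Correlated environment}

For Gaussian environments with non-negative correlations decaying like $n^{-a}$, $a<1$, the transition disappears \cite{B13}. Berger and Lacoin \cite{BL} studied a bounded environment made of independent constant stretches with polynomial tails. They found a minimal critical point and a critical exponent larger than the homogeneous one. Berger \cite{B14} then treated general ergodic binary environments. Later work, such as \cite{CCP} on renewal environments and \cite{GLZ} on Gaussian environments with summable correlations, concerns models outside the infinite disorder regime. We know of no proof of the two theorems below other than that of \cite{B14}.

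\subsection{Outline of the results}

Set $p_n:=\bbP(\go_1=\cdots=\go_n=1)$.

\begin{definition}\label{def:inf}
The environment has \emph{infinite disorder} if $\liminf_{n\to\infty}-\frac1n\log p_n=0$.
\end{definition}

The first theorem is Berger's criterion, announced as Theorem~1.6 of \cite{B14} and stated precisely, with this definition, as Theorem~2.3 there. (We follow the numbering of the arXiv version.)

\begin{theorem}\label{thm:criterion}
Suppose that correlations are non-increasing (Assumption~\ref{hyp:mon}). Then $h_c(\gb)=-\gb$ for all $\gb>0$ if and only if the environment has infinite disorder. If it does not, then $h_c(\gb)>-\gb$ for all $\gb>0$.
\end{theorem}

The second is \cite[Thm.~1.7]{B14}. We include the case $\ga=1$, which is left aside there.

\begin{theorem}\label{thm:relevance}
For every $\gb>0$, with no assumption on correlations,
\[
\tf(\gb,-\gb+u)=o(\tf(u))\qquad\text{as }u\searrow0.
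\]
Thus, whenever $h_c(\gb)=-\gb$, disorder is relevant for every value of $\ga$.
\end{theorem}

Section~\ref{sec:results} deduces these theorems from an annealed estimate and two bounds on the free energy. Section~\ref{sec:comments} compares our arguments with earlier ones. The annealed estimate is proved in Section~\ref{sec:annealed}, and the two bounds in Section~\ref{sec:bounds}. The Appendix contains two counterexamples, on which the theorems do not depend.

\section{Main results}\label{sec:results}

\subsection{Appearance of infinite disorder}

For a finite set $\cE\subset\bbN=\{1,2,\ldots\}$, let $\Fav_{\cE}$ be the event that all the sites of $\cE$ are attractive. The next condition is \cite[Assumption~2.2]{B14}. It is assumed only in Theorem~\ref{thm:criterion}.

\begin{hyp}[Non-increasing correlations]\label{hyp:mon}
For all finite non-empty $\cE_1,\cE_2\subset\bbN$ with $\max\cE_1<\min\cE_2$,
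\[
\bbP(\Fav_{\cE_1\cup(\cE_2+1)})\leq\bbP(\Fav_{\cE_1\cup\cE_2}).
\]
\end{hyp}

As in \cite[Thm.~2.4]{B14}, each half of the criterion holds in greater generality.

\begin{theorem}\label{thm:halves}
{\rm(1)} If the environment has infinite disorder, then $h_c(\gb)=-\gb$ for all $\gb>0$.

{\rm(2)} If there is $r\in(0,1)$ such that $\bbP(\Fav_{\cE})\leq r^{|\cE|}$ for all finite $\cE\subset\bbN$, then
\[
h_c(\gb)\geq-\gb+(1-r)(1-e^{-2\gb})\qquad\text{for all }\gb>0.
\]
In particular, $(h_c(\gb)+\gb)/\gb$ is bounded away from $0$ for $\gb\in(0,1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By (1), we need only consider an environment without infinite disorder. Then $\limsup_n p_n^{1/n}<1$, and $p_n\leq p_1<1$ for every $n$, so that $r:=\sup_n p_n^{1/n}<1$. Any set $\cE$ of $n$ sites is obtained from $n$ consecutive sites by repeatedly widening a gap by one unit. Assumption~\ref{hyp:mon} and stationarity thus give $\bbP(\Fav_{\cE})\leq p_n\leq r^n$, and (2) applies.
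\end{proof}

\subsection{Bounds on the free energy}

The probability and the weight of a word $w\in\{-1,1\}^n$ are
\[
p(w):=\bbP\big((\go_1,\ldots,\go_n)=w\big),
\qquad
z(w):=\bE\Big[e^{\sum_{i=1}^n(h+\gb w_i)\gd_{i-1}}\,\gd_{n-1}\Big].
\]
Thus $z(w)$ is the partition function of a segment carrying $w$, with contacts imposed at its first and last sites. We also set $\rho:=\frac12\bbP(\go_1=-1)$ and
\[
q_\ell:=\bbP\big(\text{fewer than $\rho\ell$ of the sites $1,\ldots,\ell$ are repulsive}\big).
\]

\begin{proposition}\label{prop:bounds}
Let $\gb>0$.

{\bf 1. Lower bound.} For every $h\in\bbR$ and every word $w$ of length $n\geq n_0$ with $p(w)z(w)>0$,
\begin{equation}\label{eq:low}
\tf(\gb,h)\geq\frac{p(w)}{2n}\left[\log\big(\kappa z(w)\big)-(1+\ga)\log\frac{2en}{p(w)}\right].
\end{equation}

{\bf 2. Upper bound.} There are $a,C>0$ such that, for all sufficiently small $u>0$,
\begin{equation}\label{eq:up}
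\tf(\gb,-\gb+u)\leq q_{\ell}\,\tf(Cu),\qquad\text{where }\ell:=\lfloor(a/u)^{1/\ga}\rfloor.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:halves}\,{\rm(1)}]
Fix $u>0$, and take $h=-\gb+u$ and $w=(1,\ldots,1)$ of length $n$. Then $p(w)=p_n$ and $z(w)=e^uZ_{n-1,u}^{\pur,\pin}$. Along a subsequence on which $\log p_n=o(n)$, the bracket in \eqref{eq:low} equals $n\tf(u)+o(n)$ by \eqref{eq:hom}. It is eventually positive, so $\tf(\gb,-\gb+u)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relevance}]
In \eqref{eq:up}, $\ell\to\infty$ as $u\searrow0$, so $q_\ell\to0$ by the ergodic theorem. Moreover $\tf(Cu)=O(\tf(u))$ by Proposition~\ref{prop:hom}.
\end{proof}

\section{General comments on the results}\label{sec:comments}

\subsection{Comparison with earlier proofs}

\subsubsection{The criterion}

The proof of Theorem~\ref{thm:halves}\,(1) in \cite{B14} cuts the system at the random ends of long attractive stretches. It needs the ergodicity of the resulting return-time process, a formula for the mean return time, two applications of Birkhoff's theorem, and Jensen's inequality for the cost of the jumps. It also imports a homogeneous estimate from \cite{BL}.

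Our lower bound uses the rare-stretch strategy on a fixed grid, which goes back to \cite{BG,GT}; see \cite{B13} for correlated environments. The simplification is to bound the cost $-\log\K(m)$ of a jump by an affine function of $m$. The total cost is then controlled by the \emph{number} of favorable blocks, wherever they lie, and linearity of expectation finishes the proof.

The converse implication already has a short proof in \cite[Lem.~2.5 and Prop.~4.2]{B14}. We keep Berger's argument, namely the comparison of $\cE$ with an interval and the expansion of Section~\ref{sec:annealed}, and claim no novelty for it.

\subsubsection{The relevance of disorder}

This is the longest proof in \cite{B14} (Section~5.2 and Appendix~B there). It combines a coarse-graining lemma, a hitting estimate for $\tau$ from \cite{BL}, finite-volume estimates on the homogeneous model, and an analysis of the point at which $\tau$ enters a block.

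We retain from \cite{BL,B14} the idea that regions with a fixed density of repulsive sites should contribute nothing. We implement it by an inequality on a \emph{single jump} of $\tau$, which replaces all four ingredients. The argument is a site-dependent version of the exponential tilt that solves the homogeneous model \cite[Ch.~1]{GBbook}.

The bounds \eqref{eq:low}--\eqref{eq:up} play the role of \cite[Prop.~2.7]{B14}, but they involve different quantities. We do not reprove that proposition or its application to Gaussian signs.

\subsection{Discussion on the criterion}\label{sec:discussion}

Infinite disorder is also described in \cite[Def.~1.5]{B14} through the right endpoint $\cT(n)$ of the first maximal attractive stretch of length at least $n$, by the condition
\begin{equation}\label{eq:hit}
\liminf_{n\to\infty}\frac1n\log\cT(n)=0\qquad\bbP\text{-a.s.}
\end{equation}
This condition implies that of Definition~\ref{def:inf}. Indeed, if $p_n\leq e^{-cn}$ for some $c>0$ and all large $n$, a union bound gives $\bbP(\cT(n)\leq e^{cn/2})\leq e^{-cn/2}$, and \eqref{eq:hit} fails by the Borel--Cantelli lemma. Hence Theorem~\ref{thm:halves}\,(1) also holds under \eqref{eq:hit}.

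The reverse implication is stated in \cite[Lem.~3.1]{B14}, but it can fail for ergodic environments in which long stretches come in large clusters (Appendix~\ref{app:hit}). We neither use nor assert it, even under Assumption~\ref{hyp:mon}, and we work with the formulation of \cite[Thm.~2.3]{B14}.

Finally, Berger conjectured that the criterion holds without Assumption~\ref{hyp:mon} \cite[Conj.~3.2]{B14}. Applying \eqref{eq:low} to periodic words shows that it does not (Appendix~\ref{app:conj}).

\begin{proposition}\label{prop:counter}
There is a stationary ergodic environment for which $p_n$ decays exponentially, and yet $h_c(\gb)=-\gb$ for all $\gb>0$.
\end{proposition}

\section{Annealed estimate, proof of Theorem~\ref{thm:halves}\,(2)}\label{sec:annealed}

Set $b:=1-e^{-2\gb}$, $u:=(1-r)b$ and $h:=-\gb+u$, so that $e^{h+\gb\go_i}=e^u(1-b+b\ind_{\{\go_i=1\}})$. For a finite set $\cE$, expanding the product gives
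\[
\bbE\prod_{i\in\cE}e^{h+\gb\go_i}
=e^{u|\cE|}\sum_{\cE'\subset\cE}(1-b)^{|\cE\setminus\cE'|}\,b^{|\cE'|}\,\bbP(\Fav_{\cE'})
\leq\big(e^u(1-b+br)\big)^{|\cE|}.
\]
This is at most $1$, because $1-b+br=1-u$. Take $\cE=\tau\cap[1,N]$ and average over $\tau$ to get $\bbE Z_{N,h}^{\go,\gb}\leq1$. Jensen's inequality yields $\tf(\gb,h)=0$, whence $h_c(\gb)\geq-\gb+u$.\qed

\section{Bounds on the free energy, proof of Proposition~\ref{prop:bounds}}\label{sec:bounds}

\subsection{Lower bound}

Set $\gl:=p(w)/(2n)$. Since $\gl m\leq e^{\gl m}$, \eqref{eq:K} gives
\begin{equation}\label{eq:affine}
\K(m)\geq\kappa\,\gl^{1+\ga}\,e^{-(1+\ga)\gl m}\qquad\text{for all }m\geq n_0.
\end{equation}
Let $N$ be a multiple of $2n$. Among the blocks $\{(2j-1)n+1,\ldots,2jn\}$, $1\leq j\leq N/(2n)$, call \emph{good} those on which $\go$ reads $w$. Their number $M$ satisfies $\bbE M=\gl N$, by stationarity.

Keep only the trajectories that visit the first and last sites of every good block, visit no site of $[1,N]$ outside the good blocks, and have their first contact after $N$ at $N+n+1$. Each good block contributes a factor $z(w)$. The remaining $M+1$ jumps are all longer than $n$, and their lengths add up to at most $N+n+1$. By \eqref{eq:affine},
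\[
Z_{N,h}^{\go,\gb}\geq z(w)^M\big(\kappa\gl^{1+\ga}\big)^{M+1}e^{-(1+\ga)\gl(N+n+1)}.
\]
Inserting this in \eqref{eq:F} gives $\tf(\gb,h)\geq\gl\log\big(\kappa z(w)\gl^{1+\ga}\big)-(1+\ga)\gl$, which is \eqref{eq:low}.\qed

\subsection{Upper bound}

Let $h=-\gb+u$. A contact has weight $e^u$ at an attractive site and $e^{u-2\gb}$ at a repulsive one. Where repulsive sites are common, the chance of landing on one offsets the reward $e^u$. Elsewhere we offset it by a tilt of $\tf(Cu)$ per site.

\subsubsection{Choice of the tilt}

Set
\[
a:=3^{-(1+\ga)}\kappa\rho\,(1-e^{-2\gb}),\qquad D:=2^\ga C_{\K}/a,\qquad C:=D+2,
\]
and $\ell:=\lfloor(a/u)^{1/\ga}\rfloor$. Since $e^u(e^{-Cu}+Du)=1-u+O(u^2)$, we may take $u$ so small that this quantity is at most $1$ and $\ell\geq n_0$. As $t/2\leq\lfloor t\rfloor\leq t$ for $t\geq1$, we then have
\begin{equation}\label{eq:scale}
a\ell^{-\ga}\geq u\qquad\text{and}\qquad\bar\K(\ell)\leq C_{\K}\ell^{-\ga}\leq Du.
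\end{equation}

Call a site $y\geq1$ \emph{marked} if fewer than $\rho\ell$ of the sites $y+\ell+1,\ldots,y+2\ell$ are repulsive. Let $S(x)$ be the number of marked sites in $[1,x]$, so that $\bbE S(x)=q_\ell\,x$. For integers $x\geq0$ and $m\geq1$, define
\[
Q(x,x+m):=\K(m)\,e^{h+\gb\go_{x+m}}\,e^{-\tf(Cu)\,(S(x+m)-S(x))}.
\]

\subsubsection{The one-jump inequality}

We claim that, for every $\go$ and every $x\geq0$,
\begin{equation}\label{eq:jump}
\sum_{m\geq1}Q(x,x+m)\leq1.
\end{equation}

Suppose first that one of the sites $x+1,\ldots,x+\ell$ is not marked. Then $\go_{x+m}=-1$ for at least $\rho\ell$ values of $m\in(\ell,3\ell]$. Bounding the last factor in $Q$ by $1$, and using \eqref{eq:K} and \eqref{eq:scale}, we get
\begin{align*}
\sum_{m\geq1}Q(x,x+m)
&\leq e^u\Big(1-(1-e^{-2\gb})\,\rho\ell\,\kappa(3\ell)^{-(1+\ga)}\Big)\\
&=e^u(1-a\ell^{-\ga})\leq e^u(1-u)\leq1.
\end{align*}

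Otherwise, $S(x+m)-S(x)=m$ for all $m\leq\ell$. Then \eqref{eq:hom} and \eqref{eq:scale} give
\[
\sum_{m\geq1}Q(x,x+m)
\leq e^u\Big(\sum_{m=1}^{\ell}\K(m)e^{-m\tf(Cu)}+\bar\K(\ell)\Big)
\leq e^u(e^{-Cu}+Du)\leq1.
\]
This proves \eqref{eq:jump}.

\subsubsection{Conclusion}

By \eqref{eq:jump}, $Q$ is the transition kernel of a strictly increasing Markov chain with killing. Started from $0$, this chain visits $n\geq1$ with probability
\[
\sum_{k\geq1}\ \sum_{0=x_0<\cdots<x_k=n}\ \prod_{j=1}^kQ(x_{j-1},x_j)
=e^{-\tf(Cu)S(n)}\,Z_{n,h}^{\go,\gb,\pin},
\]
since the increments of $S$ telescope. Hence $Z_{n,h}^{\go,\gb,\pin}\leq e^{\tf(Cu)S(n)}$, which is also true for $n=0$. Decomposing according to the last contact in $[0,N]$, we obtain
\[
Z_{N,h}^{\go,\gb}=\sum_{n=0}^NZ_{n,h}^{\go,\gb,\pin}\,\bar\K(N-n)\leq(N+1)\,e^{\tf(Cu)S(N)}.
\]
Since $\bbE S(N)=q_\ell N$, inserting this in \eqref{eq:F} gives \eqref{eq:up}.\qed

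\appendix

\section{Environments built from periodic words}

Let $\pi$ be a law on finite words, with finite mean length $\mu$. Draw a first word $w$ with probability $|w|\pi(w)/\mu$, place site $1$ at a uniformly chosen letter of it, and continue with independent words of law $\pi$. This is the standard tower construction over an IID sequence, and the resulting environment is stationary and ergodic \cite[Ch.~I.2]{Shields}. Site $1$ sits at a prescribed position of a prescribed word $w$ with probability $\pi(w)/\mu$. In particular, $p(w)\geq\pi(w)/\mu$.

For $k\geq2$ and $m\geq1$, let $w_{k,m}$ consist of $m$ copies of the word $(1,\ldots,1,-1)$ of length $k$. We use only these words. An attractive stretch of length $n$ must then lie inside a word with $k>n$. Below, $c$ denotes a normalizing constant.

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:conj}

Take $\pi(w_{k,m}):=c\,2^{-k}m^{-3}$. Then $\mu<\infty$, and
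\[
p_n\leq\frac1\mu\sum_{k>n}\sum_{m\geq1}km\,\pi(w_{k,m})=O(n2^{-n}).
\]
Fix $\gb,u>0$ and let $h=-\gb+u$. By \eqref{eq:hom}, we can fix $k$ such that $Z_{k-1,u}^{\pur,\pin}$ and $Z_{k,u}^{\pur,\pin}$ both exceed $2e^{2\gb}$. Imposing contacts at the letters $k,2k,\ldots,mk$ gives
\[
z(w_{k,m})\geq e^{u-2\gb}Z_{k-1,u}^{\pur,\pin}\Big(e^{-2\gb}Z_{k,u}^{\pur,\pin}\Big)^{m-1}\geq2^m.
\]
Since $p(w_{k,m})\geq c\,2^{-k}m^{-3}/\mu$, the bracket in \eqref{eq:low} is at least $m\log2-O(\log m)$ as $m\to\infty$. Hence $\tf(\gb,-\gb+u)>0$.\qed

\subsection{Infinite disorder does not imply \eqref{eq:hit}}\label{app:hit}

Take $\pi(w_{k,4^k}):=c\,k^{-3}4^{-k}$ for $k\geq2$, and give no mass to other words. Again $\mu<\infty$. The word with $k=n+1$ contains $4^{n+1}$ attractive stretches of length $n$. Thus $p_n\geq c\,(n+1)^{-3}/\mu$, and the environment has infinite disorder.

On the other hand, the probability that one of the $2^n$ words following the first has $k>n$ is $O(2^{-n})$, and the first word has $k\leq n$ for all large $n$. By the Borel--Cantelli lemma, almost surely $\cT(n)>2^n$ for all large $n$. So \eqref{eq:hit} fails.

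\end{document}
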